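# Minimal presentations of the mixed braid groups $B_{m,n}$ and of surface braid groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lambropoulou presented the mixed braid group $B_{m,n}$ with $m+n-1$ generators and $\binom{m+n-1}{2}$ relations. For all $m\ge1$ and $n\ge4$ we give an explicit presentation with $m+1$ generators and $\binom{m+2}{2}$ relations. Both numbers are independent of $n$, and both are the least possible. We also settle $n=2,3$, and we obtain the exact minima for the braid groups of every compact connected surface other than the disc and the sphere. The same method presents the classical braid groups and the symmetric groups with two generators and three relations. For the symmetric groups this is optimal.

## 1. Introduction

We write $[x,y]=xyx^{-1}y^{-1}$. The *deficiency* of a finitely presented group is the maximum of $|X|-|R|$ over its finite presentations $\langle X\mid R\rangle$.

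### Known results

The group $B_{m,n}$ consists of the braids on $m+n$ strands whose first $m$ strands form the identity braid. Lambropoulou [10, Theorem 3] proved that it has generators $\sigma_1,\dots,\sigma_{n-1},a_1,\dots,a_m$ and the following defining relations:

- **(L1)** Artin's relations: $\sigma_k\sigma_{k+1}\sigma_k=\sigma_{k+1}\sigma_k\sigma_{k+1}$, and $[\sigma_k,\sigma_l]=1$ for $|k-l|\ge2$;
- **(L2)** $[a_i,\sigma_k]=1$ for $k\ge2$;
- **(L3)** $a_i\sigma_1a_i\sigma_1=\sigma_1a_i\sigma_1a_i$;
- **(L4)** $[a_j,\sigma_1a_i\sigma_1^{-1}]=1$ for $i<j$.

There are $\binom{m+n-1}{2}$ relations. The presentation is irredundant in the sense that no generator can be omitted. Bellingeri [2] extended it to braid groups of arbitrary compact surfaces.

Smaller presentations are known, but their number of relations still grows with $n$:

- Artin [1] presented $B_n$ with two generators and $\lfloor n/2\rfloor$ relations.
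- Vershinin [11] gave analogues for many generalized braid groups, including $B_{1,n}$, with linearly many relations.
- Eliminating generators from the Kent–Peifer presentation [9] of $B_{1,n}$ gives two generators and $\lfloor n/2\rfloor+1$ relations.

Minimal generating sets for the disc, the sphere and the projective plane are studied in [6]. I know of no earlier presentation of $B_n$, of $B_{m,n}$, or of the braid groups of any surface in which the number of relations is bounded independently of $n$.

For symmetric groups, bounded presentations are known [4, 8]. Guralnick, Kantor, Kassabov and Lubotzky [8] present $S_n$ with 3 generators and 7 relations, or with 2 generators and 8 relations. For certain special degrees they need only 4 relations.

### New results

In the free group on $s,t$, define words
$$s_i=t^{\,i-1}s\,t^{\,1-i}\qquad(i\in\mathbb Z)$$
and
$$u_1=s,\qquad v_1=t,\qquad u_{k+1}=v_ku_kv_k^{-1},\qquad v_{k+1}=u_k^{-1}v_k. \tag{1}$$
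Put
$$\rho(m,2)=\binom{m+1}{2},\qquad \rho(m,3)=\binom{m+2}{2}-1,\qquad \rho(m,n)=\binom{m+2}{2}\quad(n\ge4).$$

**Theorem A.** *Let $m\ge1$ and $n\ge2$.*

1. *$B_{m,n}$ has a presentation with $m+1$ generators and $\rho(m,n)$ relations.*
2. *Every finite presentation $\langle X\mid R\rangle$ of $B_{m,n}$ satisfies $|X|\ge m+1$ and $|R|-|X|\ge\rho(m,n)-(m+1)$. In particular $|R|\ge\rho(m,n)$.*

*For $n\ge4$ the deficiency is therefore $-\binom{m+1}{2}$. In this case a minimal presentation has generators $s,t,a_2,\dots,a_m$ and relations*
$$
\begin{aligned}
&s_1s_2s_1=s_2s_1s_2,\qquad [s_1,s_3]=1,\qquad u_{n-2}=s_{-2},\\
&[a_i,s_{n-1}]=1,\qquad \beta a_i\beta^{-1}s\,a_i\,s=s\,a_i\,s\,a_i\qquad(2\le i\le m),\\
&[a_j,\,s\,a_i\,s^{-1}]=1\qquad(1\le i<j\le m),
\end{aligned}\tag{2}
$$
*where $\beta$ stands for $s_2\cdots s_{n-1}$ and $a_1$ stands for $t(s_1\cdots s_{n-1})^{-1}$.*

The remaining group $B_{m,1}$ is free of rank $m$. For $m=1$, Theorem A presents the Artin groups of type B, of every rank $n\ge4$, with two generators and three relations.

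**Theorem B.** *Let $\Sigma$ be a compact connected surface, orientable or not, other than the disc and the sphere. Let $b_i=\dim H_i(\Sigma;\mathbb F_2)$ and $n\ge2$. Then the braid group $B_n(\Sigma)$ has a presentation with $b_1+1$ generators and $\rho(b_1,n)+b_2$ relations. Both numbers are the least possible, and the presentation realizes the deficiency.*

**Theorem C.** *For $n\ge4$,*
$$B_n\cong\langle s,t\mid s_1s_2s_1=s_2s_1s_2,\ \ [s_1,s_3]=1,\ \ v_{n-2}=s_{-2}s_{-1}\rangle .$$
*For $n\ge5$,*
$$S_n\cong\langle s,t\mid s_1s_2s_1^{-1}=s_2s_1s_2,\ \ [s_1,s_3]=1,\ \ v_{n-2}=s_{-2}s_{-1}\rangle ,$$
*and no presentation of $S_n$ has fewer generators or fewer relations.*

The substance of these theorems is the construction of presentations with so few relations. The lower bounds are homological. They could also be read off from the mod 2 homology of configuration spaces [3], but we prove them directly.

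The main idea is Lemma 2. The subgroups $\langle u_k,v_k\rangle$ form a descending chain. A single relation placed at the bottom of this chain can be used once at every level, and each use yields a new commutation relation. This is similar in spirit to the two-relator presentation of Thompson's group $F$ [5], but here the induction stops at a prescribed level.

## 2. Many commutation relations from one relation

Let $s,t$ be elements of any group. We use $s_i,u_k,v_k$ for the values of the words above. Conjugation by $t$ sends $s_i$ to $s_{i+1}$, so a relation among the $s_i$ remains true when all indices are shifted. Consider the conditions
$$\mathrm{Br}:\quad s_1s_2s_1=s_2s_1s_2,\qquad\qquad C(d):\quad [s_i,s_j]=1\ \text{ whenever }\ 2\le|i-j|\le d .$$
Condition $C(1)$ is empty, and $C(2)$ is equivalent to $[s_1,s_3]=1$.

**Lemma 1.** *Assume $C(d)$, where $d\ge1$.*

*(a) For $1\le k\le d+1$ we have $u_k=s_k$ and $v_k=(s_1\cdots s_{k-1})^{-1}t$.*

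*(b) If moreover $d\ge2$ and $\mathrm{Br}$ holds, then $s_{d-1}$ commutes with $u_{d+1}$ and with $v_{d+1}$.*

*Proof.* Put $p_k=s_1\cdots s_{k-1}$, with $p_1=1$.

(a) The case $k=1$ is the definition. Suppose the formulas hold for some $k\le d$. By $C(d)$, the element $s_{k+1}$ commutes with $s_1,\dots,s_{k-1}$. Hence
$$u_{k+1}=p_k^{-1}\,ts_kt^{-1}\,p_k=p_k^{-1}s_{k+1}p_k=s_{k+1},\qquad v_{k+1}=s_k^{-1}p_k^{-1}t=p_{k+1}^{-1}t .$$

(b) By $C(2)$, the element $s_{d-1}$ commutes with $u_{d+1}=s_{d+1}$. By $\mathrm{Br}$ and $C(d)$,
$$p_{d+1}s_{d-1}=p_{d-1}\,s_{d-1}s_ds_{d-1}=p_{d-1}\,s_ds_{d-1}s_d=s_d\,p_{d+1}.$$
Thus $p_{d+1}$ and $t$ both conjugate $s_{d-1}$ to $s_d$. So $v_{d+1}=p_{d+1}^{-1}t$ commutes with $s_{d-1}$. ∎

**Lemma 2.** *Let $n\ge4$. Assume $\mathrm{Br}$, $C(2)$, and*
$$s_{-2}\in\langle u_{n-2},\,v_{n-2},\,s_{-1}\rangle .$$
*Then $C(n-2)$ holds.*

*Proof.* Suppose that $C(d)$ holds, where $2\le d\le n-3$. We prove $C(d+1)$.

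Since $d+1\le n-2$, the recursion (1) shows that $u_{n-2}$ and $v_{n-2}$ lie in $\langle u_{d+1},v_{d+1}\rangle$. By Lemma 1(b), $s_{d-1}$ commutes with both of them. By $C(d)$ it also commutes with $s_{-1}$. By hypothesis it therefore commutes with $s_{-2}$.

The indices $d-1$ and $-2$ differ by $d+1$. Shifting indices gives $C(d+1)$. ∎

## 3. Construction of the presentations

We treat a class of groups that covers both Theorem A and Theorem B.

**Definition.** Let $m\ge1$ and $n\ge2$. A group is *of type $(m,n)$* if it is presented by generators $\sigma_1,\dots,\sigma_{n-1},a_1,\dots,a_m$, the relations (L1) and (L2), and the following relations:

- **(L3′)** $a_i\sigma_1a_i\sigma_1=\sigma_1^{\varepsilon_i}a_i\sigma_1a_i$ for each $i$, where $\varepsilon_i\in\{1,-1\}$;
- **(L4′)** one relation $T_{ij}=1$ for each pair $i<j$, where the word $T_{ij}$ is obtained from $a_j\sigma_1a_i\sigma_1a_j\sigma_1a_i\sigma_1$ by replacing some letters by their inverses.

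By Lambropoulou's theorem, $B_{m,n}$ is of type $(m,n)$, with all $\varepsilon_i=1$.

### The case $m=1$

For $n\ge3$ let
$$\Lambda_n=\langle a,\sigma_1,\dots,\sigma_{n-1}\mid \text{(L1)},\ \ [a,\sigma_k]=1\ (2\le k\le n-1)\rangle ,$$
and put $\delta=\sigma_1\cdots\sigma_{n-1}$. We use two classical consequences of (L1): $\delta\sigma_k\delta^{-1}=\sigma_{k+1}$ for $1\le k\le n-2$, and $\delta^n$ commutes with every $\sigma_k$. The following change of generators is the one underlying [9].

**Lemma 3.** *In terms of $s=\sigma_1$ and $t=a\delta$,*
$$\Lambda_n=\langle s,t\mid \mathrm{Br},\ C(n-2)\rangle .$$
*In this group $\sigma_k=s_k$ for $1\le k\le n-1$, and*
$$s_{n+1}=(a\sigma_1a)\,\sigma_1\,(a\sigma_1a)^{-1}. \tag{3}$$

*Proof.* Replace the generator $a$ by $t=a\delta$. Given (L1), the relation $[a,\sigma_{k+1}]=1$ is equivalent to $t\sigma_kt^{-1}=\sigma_{k+1}$, for $1\le k\le n-2$. Use these relations to eliminate $\sigma_k=s_k$ for $k\ge2$. Up to shifts of indices, (L1) becomes exactly $\mathrm{Br}$ and $C(n-2)$.

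For (3), note that $\delta^2\sigma_{n-1}\delta^{-2}=\delta^n\sigma_1\delta^{-n}=\sigma_1$. Since $a$ commutes with $\sigma_2,\dots,\sigma_{n-1}$, we also have
$$t^2=a(\delta a\delta^{-1})\delta^2=a\sigma_1a\sigma_1^{-1}\delta^2 .$$
Substituting into $s_{n+1}=t^2\sigma_{n-1}t^{-2}$ gives (3). ∎

Let $G_n^\varepsilon$ be the group of type $(1,n)$ with $\varepsilon_1=\varepsilon$.

**Proposition 4.** *We have $G_3^\varepsilon=\langle s,t\mid \mathrm{Br},\ s_4=s_1^\varepsilon\rangle$. For $n\ge4$,*
$$G_n^\varepsilon=\langle s,t\mid \mathrm{Br},\ \ [s_1,s_3]=1,\ \ u_{n-2}=s_{-2}^{\varepsilon}\rangle. \tag{4}$$
*In both cases $\sigma_k=s_k$ and $a_1=t(s_1\cdots s_{n-1})^{-1}$.*

*Proof.* The group $G_n^\varepsilon$ is the quotient of $\Lambda_n$ by (L3′), with $a_1=a$. By (3), this relation is equivalent to $s_{n+1}=s_1^\varepsilon$. Since $C(1)$ is empty, this settles $n=3$.

Let $n\ge4$. By Lemma 2, the relations in (4) imply $C(n-2)$. So by Lemma 3 they present the quotient of $\Lambda_n$ by $u_{n-2}=s_{-2}^\varepsilon$. By Lemma 1(a), in $\Lambda_n$ this relation reads $s_{n-2}=s_{-2}^\varepsilon$. Conjugating by $t^3$ turns it into $s_{n+1}=s_1^\varepsilon$. ∎

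### The remaining generators

**Lemma 5.** *Let $n\ge3$, and let $a,\sigma_1,\dots,\sigma_{n-1}$ be elements of a group such that (L1) holds. Put $\beta=\sigma_2\cdots\sigma_{n-1}$, and let $w\in\langle a,\sigma_1\rangle$. The following are equivalent:*

*(i) $[a,\sigma_k]=1$ for $2\le k\le n-1$, and $a=w$;*

*(ii) $[a,\sigma_{n-1}]=1$ and $\beta a\beta^{-1}=w$.*

*Proof.* Clearly (i) implies (ii).

Assume (ii), and suppose that $\sigma_k$ commutes with $a$ for some $k$ with $3\le k\le n-1$. It also commutes with $\sigma_1$, and hence with $w=\beta a\beta^{-1}$. So $a$ commutes with $\beta^{-1}\sigma_k\beta=\sigma_{k-1}$.

By descending induction from $k=n-1$, the element $a$ commutes with $\sigma_2,\dots,\sigma_{n-1}$. It therefore commutes with $\beta$, and $a=w$. ∎

**Proposition 6.** *Every group $G$ of type $(m,n)$ has a presentation with $m+1$ generators and $\rho(m,n)$ relations. For $G=B_{m,n}$ and $n\ge4$, one such presentation is (2).*

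*Proof.* For $n=2$ the defining presentation has $m+1$ generators and $m+\binom m2=\rho(m,2)$ relations.

Let $n\ge3$. The group $G$ is the quotient of the free product $G_n^{\varepsilon_1}*F(a_2,\dots,a_m)$ by the relations (L4′) and by the relations (L2), (L3′) with $i\ge2$.

For each $i\ge2$, apply Lemma 5 with $a=a_i$ and $w=\sigma_1^{\varepsilon_i}a_i\sigma_1a_i(\sigma_1a_i\sigma_1)^{-1}$. It replaces all the relations (L2), (L3′) for this $i$ by the two relations
$$[a_i,\sigma_{n-1}]=1,\qquad \beta a_i\beta^{-1}\sigma_1a_i\sigma_1=\sigma_1^{\varepsilon_i}a_i\sigma_1a_i .$$
Now present the factor $G_n^{\varepsilon_1}$ as in Proposition 4. The generators are $s,t,a_2,\dots,a_m$. For $n\ge4$ the number of relations is
$$3+2(m-1)+\binom m2=\binom{m+2}{2},$$
and for $n=3$ it is one less. ∎

## 4. Lower bounds and proof of Theorem A

All cohomology has coefficients in $\mathbb F_2$, and $h^i=\dim H^i$.

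Let $K$ be the 2-complex of a finite presentation $\langle X\mid R\rangle$ of a group $G$. A $K(G,1)$ is obtained from $K$ by attaching cells of dimension at least 3. So $h^1(K)=h^1(G)$ and $h^2(K)\ge h^2(G)$. Computing the Euler characteristic of $K$ gives the second of the standard bounds
$$|X|\ge h^1(G),\qquad |R|-|X|\ge h^2(G)-h^1(G). \tag{5}$$

Now let $G$ be of type $(m,n)$, and let $Q=(\mathbb F_2^m)^n\rtimes S_n$. Define $\theta:G\to Q$ by sending $\sigma_k$ to the transposition $(k\ \,k{+}1)$, and $a_i$ to the $i$th basis vector of the first copy of $\mathbb F_2^m$. All these images are involutions, and the image of $a_j$ commutes with that of $\sigma_1a_i\sigma_1$ for all $i,j$. It follows that $\theta$ respects the defining relations.

**Proposition 7.** *We have $h^1(G)=m+1$ and $H^1(G)=\theta^*H^1(Q)$. Moreover $\dim\theta^*H^2(Q)\ge\rho(m,n)$.*

*Proof.* After abelianizing modulo 2, the defining relations say only that all the $\sigma_k$ are equal. So $h^1(G)=m+1$. A basis of $H^1(G)$ is pulled back from $Q$: take the sign of the permutation and the $m$ coordinates of the sum map $(\mathbb F_2^m)^n\to\mathbb F_2^m$.

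For $H^2$, consider the following relators of $G$:

- $T_{ij}$ for $i<j$;
- $T_{ii}=a_i\sigma_1a_i\sigma_1a_i^{-1}\sigma_1^{-1}a_i^{-1}\sigma_1^{-\varepsilon_i}$ for each $i$;
- $U_i=[a_i,\sigma_2]$ for each $i$, if $n\ge3$;
- $W=[\sigma_1,\sigma_3]$, if $n\ge4$.

There are $\rho=\rho(m,n)$ of them. Every generator occurs an even number of times in each, so their 2-cells are mod 2 cycles. Evaluation on these cycles is a linear map
$$\mathrm{ev}:H^2(G)\to\mathbb F_2^{\rho}.$$
To compute it on the class of a central extension of $G$ by $\mathbb Z/2$, one lifts the generators to the extension and evaluates each relator on the lifts.

Denote the standard basis of $\mathbb F_2^\rho$ by $T_{ij}^*,T_{ii}^*,U_i^*,W^*$, and read absent symbols as zero when $n\le3$. We exhibit extensions pulled back from $Q$ whose images span $\mathbb F_2^\rho$. All the lifts below have square 1, so inverses of letters can be ignored.

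Let $D=\langle x,y\mid x^2,y^2,(xy)^4\rangle$. It is a central extension of $(\mathbb Z/2)^2$ by $\langle(xy)^2\rangle$. By the first paragraph, every homomorphism $G\to(\mathbb Z/2)^2$ factors through $Q$.

*First family.* Fix $i<j$. Pull back $D$ so that $a_i$ lifts to $x$, $a_j$ lifts to $y$, and all other generators lift to 1. Then $T_{ij}$ evaluates to $(yx)^2\neq1$. Each other listed relator evaluates to an even power of $x$ or of $y$. The image under $\mathrm{ev}$ is $T_{ij}^*$.

*Second family.* Fix $i$. Pull back $D$ so that $a_i$ lifts to $x$, every $\sigma_k$ lifts to $y$, and the other $a_j$ lift to 1. Then $U_i$ evaluates to $(xy)^2\ne1$, and $T_{ii}$ evaluates to $(xy)^4=1$. Each other listed relator evaluates to $(yxy)^2$, $(xy^2)^2$ or an even power of $y$, all of which are trivial. The image is $U_i^*$.

*Third family.* Let $e_1,\dots,e_n$ be the standard basis of $\mathbb R^n$, and put $f_k=(e_k-e_{k+1})/\sqrt2$. Use the double cover $\mathrm{Pin}(n)\to O(n)$, formed in the Clifford algebra in which unit vectors have square 1. A unit vector covers the reflection in its orthogonal hyperplane, and orthogonal vectors anticommute.

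Fix $i\in\{0,1,\dots,m\}$. Send $\sigma_k$ to the reflection along $f_k$. If $i\ge1$, send $a_i$ to the reflection along $e_1$. Send all other $a_j$ to the identity. This is a representation by signed permutation matrices, and it factors through $Q$. Choose the lifts $f_k$, $e_1$ and $1$ respectively.

The relator $W$ evaluates to $(f_1f_3)^2=-1$. For $i=0$ all the other listed relators evaluate to 1, so the image is $W^*$.

For $i\ge1$, note that $f_1e_1f_1=-e_2$. Hence $T_{ii}$ evaluates to $(e_1e_2)^2=-1$, and $U_i$ evaluates to $(e_1f_2)^2=-1$. Apart from these and $W$, each listed relator evaluates to $(f_1e_1f_1)^2$, $(e_1f_1^2)^2$ or an even power of some $f_k$, all equal to 1. The image is $T_{ii}^*+U_i^*+W^*$.

These vectors span $\mathbb F_2^\rho$, so $\mathrm{ev}\circ\theta^*$ is surjective. ∎

**Proof of Theorem A.** Part 1 and presentation (2) are Proposition 6. Part 2 follows from (5) and Proposition 7. ∎

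## 5. Proof of Theorem B

### Surfaces with boundary

Let $\Sigma$ have nonempty boundary, and put $m=b_1\ge1$. Here $b_2=0$.

We use Bellingeri's presentations [2, Theorems 1.1, 5.1 and 5.2], with each $\sigma_k$ replaced by its inverse. The generators of $B_n(\Sigma)$ are $\sigma_1,\dots,\sigma_{n-1}$ and $m$ further braids $a_1,\dots,a_m$. The latter move only the first strand, along loops that form a basis of $H_1(\Sigma;\mathbb F_2)$. The defining relations are (L1), (L2) and the following.

- For each $i$ there is one relation. It is $\sigma_1a_i\sigma_1a_i=a_i\sigma_1a_i\sigma_1$ if the loop is two-sided, and $\sigma_1a_i\sigma_1a_i=a_i\sigma_1a_i\sigma_1^{-1}$ if it is one-sided.
- For each unordered pair $\{a,b\}$ of the $a_i$, suitably ordered, there is one relation. It is $\sigma_1a\sigma_1b=b\sigma_1a\sigma_1^{-1}$ if the two loops belong to the same handle, and $\sigma_1a\sigma_1^{-1}b=b\sigma_1a\sigma_1^{-1}$ otherwise.

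(In the arXiv version of Theorems 1.1 and 5.2, the range of (L2) for the puncture generators is misprinted as $k\ne n-1$. It is $k\ne1$, as in Theorem 5.1, since these generators move the first strand.)

The relations of the first kind are equivalent to (L3′), with $\varepsilon_i=1$ and $\varepsilon_i=-1$ respectively. Those of the second kind have the form (L4′), after a cyclic permutation if necessary. So $B_n(\Sigma)$ is of type $(m,n)$. The theorem follows from Propositions 6 and 7 and from (5).

### Closed surfaces

Let $\Sigma\ne S^2$ be closed, so $b_2=1$. Put $m=b_1$ and $\rho=\rho(m,n)$. Choose a point $q\in\Sigma$ and let $\Sigma'=\Sigma\setminus\{q\}$. The inclusion $\Sigma'\subset\Sigma$ is an isomorphism on $H_1(\,\cdot\,;\mathbb F_2)$. By the previous case, $B_n(\Sigma')$ is of type $(m,n)$.

Let $M$ and $M'$ be the spaces of unordered $n$-point configurations in $\Sigma$ and $\Sigma'$. The set $Y=M\setminus M'$ consists of the configurations containing $q$. It is a connected, properly embedded submanifold of codimension 2.

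*Upper bound.* The group $B_n(\Sigma)=\pi_1M$ is the quotient of $B_n(\Sigma')=\pi_1M'$ by one relation, a meridian of $Y$. So Proposition 6 gives a presentation with $m+1$ generators and $\rho+1$ relations.

*Lower bound.* Place the base points in a disc in $\Sigma'$. The homomorphism $\theta:B_n(\Sigma')\to Q$ records the permutation of a braid and the mod 2 homology classes of its strands, relative to this disc. It therefore factors through $B_n(\Sigma)$. In particular $h^1(B_n(\Sigma))=m+1$.

By the Thom isomorphism, $H^2(M,M')\cong H^0(Y)=\mathbb F_2$. So there is an exact sequence
$$H^1(M)\to H^1(M')\to\mathbb F_2\to H^2(M)\to H^2(M').$$
We have $\pi_2(M)=\pi_2(M')=0$. This is due to Fadell and Neuwirth, and to Van Buskirk for the projective plane with $n\ge2$; see [7, §3.1]. Hence $H^1$ and $H^2$ of these spaces are those of their fundamental groups.

By Proposition 7, the first map in the sequence is surjective and the last has rank at least $\rho$. So the map from $\mathbb F_2$ is injective, and $h^2(B_n(\Sigma))\ge\rho+1$. Now apply (5). ∎

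## 6. Proof of Theorem C

### Braid groups

Let $n\ge4$. By Lemma 2, the three stated relations imply $C(n-2)$. So by Lemma 3 they present the quotient of $\Lambda_n$ by $v_{n-2}=s_{-2}s_{-1}$. By Lemma 1(a), in $\Lambda_n$ this relation reads
$$t\,(s_{-2}s_{-1})^{-1}=s_1\cdots s_{n-3}.$$
The left side equals $(s_{-1}s_0)^{-1}t$, so the relation is equivalent to $t=s_{-1}s_0s_1\cdots s_{n-3}$. Conjugating by $t^2$ turns this into $t=s_1\cdots s_{n-1}$, that is, $a=1$. The quotient of $\Lambda_n$ by $a=1$ is $B_n$, with $s=\sigma_1$.

### Symmetric groups

Let $n\ge5$, and let $\Gamma$ be the group defined by the second presentation. Say that $z\in\Gamma$ *inverts* $s_1$ if $zs_1z^{-1}=s_1^{-1}$.

Lemma 1(a) does not use $\mathrm{Br}$, so it gives $u_3=s_3$ and $v_3=s_2^{-1}s_1^{-1}t$. Thus $u_3$ centralizes $s_1$. By the first relation,
$$v_3s_1v_3^{-1}=s_2^{-1}s_1^{-1}(s_2s_1s_2)=s_2^{-1}s_1^{-1}(s_1s_2s_1^{-1})=s_1^{-1}.$$
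By (1) and induction, $u_k$ centralizes $s_1$ and $v_k$ inverts $s_1$ for every $k\ge3$.

As $n-2\ge3$, the element $s_{-2}s_{-1}=v_{n-2}$ inverts $s_1$. Since $s_{-1}$ centralizes $s_1$ by $C(2)$, it follows that $s_{-2}$ inverts $s_1$. Shifting the first relation by $-3$ gives
$$s_{-2}\,s_{-1}\,s_{-2}^{-1}=s_{-1}\,s_{-2}\,s_{-1}.$$
The left side centralizes $s_1$, and the right side inverts it. Hence $s^2=1$ in $\Gamma$.

Given $s^2=1$, the first relation is equivalent to $\mathrm{Br}$. By the braid group case, $\Gamma$ is the quotient of $B_n$ by $\sigma_1^2=1$, which is $S_n$.

For minimality, note that $S_n$ is not cyclic, so every presentation has $|X|\ge2$. The Schur multiplier of a finite group $\langle X\mid R\rangle$ can be generated by $|R|-|X|$ elements. The multiplier of $S_n$ is $\mathbb Z/2$ for $n\ge4$. Hence $|R|\ge|X|+1\ge3$. ∎

**Corollary D.** *For every $g\ge3$, the mapping class group of the orientable surface of genus $g$ with one boundary component has a presentation with 3 generators and 9 relations. For the closed surface, 3 generators and 10 relations suffice.*

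*Proof.* Wajnryb's presentation [12] has generators $c_0,\dots,c_{2g}$ and the following relations:

- Artin's relations on $c_1,\dots,c_{2g}$;
- $c_0c_4c_0=c_4c_0c_4$;
- $[c_0,c_k]=1$ for $k\ne0,4$;
- two further relations, or three in the closed case.

By Theorem C, the generators $c_1,\dots,c_{2g}$ and their Artin relations can be replaced by two generators and three relations.

The element $z=c_1c_2c_3\cdot c_5c_6\cdots c_{2g}$ conjugates $c_k$ to $c_{k+1}$ for $k=1,2$ and for $5\le k<2g$. So $c_1,c_5,z$ generate $\langle c_k: k\ne0,4\rangle$. The commutation relations for $c_0$ can thus be replaced by $[c_0,c_1]=[c_0,c_5]=[c_0,z]=1$.

The total is $3+1+3+2=9$ relations, or 10 in the closed case. ∎

## 7. Remarks

**Length.** Written out in $s$ and $t$, the words $u_k$ and $v_k$ are exponentially long. One may instead keep $s_1,\dots,s_{n-1}$, $a_1$, $\beta$, and $u_k,v_k$ for $k\le n-2$ as generators, each with its defining relation. Then (2) becomes a presentation of $B_{m,n}$ of total length $O(n+m^2)$ that still realizes the deficiency.

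**What is not settled.** For the classical braid group $B_n$ with $n\ge4$, the bounds (5) force only two relations, while Theorem C uses three. I do not know whether two relations suffice for all $n$. The numbers in Corollary D are not claimed to be optimal.
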